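# Strongly damped semilinear waves: global existence at the Strauss exponent and sharp lifespans, without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the small data problem for $u_{tt}-\Delta u-\Delta u_t=|u|^p$ in $\mathbb R^n$ with rapidly decreasing data and no symmetry assumption. For $n\ge4$, all small solutions are global if and only if $p\ge p_S(n)$, the Strauss exponent. The critical power therefore lies on the side of global existence, contrary to the undamped equation. For every $n\ge2$ and every subcritical $p$ we find the exact power of $\varepsilon$ in the lifespan. At the critical powers in dimensions two and three we show that $\log T_\varepsilon\asymp\varepsilon^{-(p-1)\log p/\log(p/2)}$.

## 1. Introduction

Let $n\ge2$ and $P=\partial_t^2-\Delta-\Delta\partial_t$. Ikehata [I] identified the leading term of solutions of $Pu=0$ as the diffusion wave
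$$\Big(\int u_1\Big)\,\mathcal F^{-1}\Big[e^{-t|\xi|^2/2}\,\frac{\sin t|\xi|}{|\xi|}\Big].$$
This is a free wave whose front has been smeared to width $\sqrt t$. The basic nonlinear question, which goes back to D'Abbicco and Reissig [DR], is how this smearing affects the problem
$$Pu=|u|^p,\qquad (u,u_t)|_{t=0}=\varepsilon(u_0,u_1).\tag{1.1}$$
Throughout, $u_0,u_1$ are real Schwartz functions, and $T_\varepsilon$ is the maximal existence time of the bounded solution (see §2).

Let $p_S$ be the positive root of $(n-1)p^2-(n+1)p-2=0$, and put
$$p_D=\frac{4n+2}{3(n-1)},\qquad p_c=\min(p_S,p_D).$$
Then $p_c=10/3$ for $n=2$, $p_c=7/3$ for $n=3$, and $p_c=p_S$ for $n\ge4$. We have $p_S=p_D=2$ for $n=4$ and $p_S<p_D$ for $n\ge5$.

### Previous results

* Nonexistence holds for $p\le\frac{n+1}{n-1}$ under a sign condition [DL, DR]. Global existence for $p>1+\frac3{n-1}$, with $p\ge2$ and $p(n-4)\le n$, is proved in [DR].
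* Three papers of 2026 prove global existence for $p>p_D$ (with $u_0=0$ in general dimension) and show that $p_D$ is the critical exponent for $n=2,3$. These are references 4, 5 and 8 of [C], and I rely on the account of them given there.
* Chen [C] treats **radial**, compactly supported data for $n\ge4$. He proves small data global existence for $p>p_S$, and blow-up for $p<p_S$ whenever $\int u_1>0$. He states the case $p=p_S$ as an open problem, even for radial data.

Thus for general data and $n\ge4$, global existence was open for $p_S\le p\le p_D$. Blow-up for $\frac{n+1}{n-1}<p<p_S$ was known only for radial solutions. I know of no earlier matching upper and lower lifespan bounds near the critical exponent in any dimension $n\geq2$.

For the undamped equation, small solutions are global just above $p_S$ [GLS, T], but blow-up occurs at $p=p_S$ [YZ, Z].

### New results

**Theorem 1.** *Let $n\ge2$ and $p\ge p_S$. For all sufficiently small $\varepsilon$, the solution of (1.1) is global and $\|u\|_{L^\infty}\le C\varepsilon$. The same holds if $|u|^p$ is replaced by any locally Lipschitz $f(u)$ with $|f(v)|\le C|v|^{p_S}$ for $|v|\le1$.*

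To state the lifespan results, put
$$a=\frac{n-1}2,\qquad \alpha=\frac{p+1}{p(p-1)}-a,\qquad \beta=a-\frac1p,$$
$$\Lambda_j=2^{-j}\Big(\alpha-\beta+\alpha\sum_{i=0}^{j-1}(2/p)^i\Big),\qquad \Lambda=\sup_{j\ge0}\Lambda_j.\tag{1.2}$$
Note that $\alpha$ has the sign of $p_S-p$.

**Theorem 2.** *Let $n\ge2$, $1<p<p_c$ and $\int u_1>0$. Then $\Lambda>0$, the lifespan is finite for small $\varepsilon$, and*
$$T_\varepsilon=\varepsilon^{-1/\Lambda+o(1)}\qquad(\varepsilon\to0).$$

**Theorem 3.** *Let $(n,p)=(2,10/3)$ or $(3,7/3)$, and let $\int u_1>0$. There are $c,C>0$ such that, for small $\varepsilon$,*
$$\exp(c\,\varepsilon^{-\kappa})\le T_\varepsilon\le\exp(C\varepsilon^{-\kappa}),\qquad \kappa=\frac{(p-1)\log p}{\log(p/2)}.$$

Our argument also recovers the known global existence for $n=2,3$ and $p>p_D$. This gives the complete classification.

**Corollary.** *Small data global existence holds for (1.1) if and only if $p>p_D$ when $n=2,3$, and if and only if $p\ge p_S$ when $n\ge4$.*

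The index attaining the supremum in (1.2) tends to infinity as $p\uparrow p_c$, so the lifespan passes through infinitely many regimes. For $n=3$ and $p=2$, Theorem 2 gives $\varepsilon^{-4+o(1)}$, compared with John's $\varepsilon^{-2}$ for the undamped equation [J]. Theorem 2 concerns small $\varepsilon$, whereas the radial blow-up theorem of [C] allows data of any size.

### The mechanism

Up to a harmless remainder, the damped Duhamel operator is a superposition of modulated time translates of the free one. This transfers the weighted Strichartz estimates of [GLS, T] to $P$, with logarithmic losses at the endpoint weights.

The smearing of the front gives a gain that has no undamped analogue. At $p=p_S$, the critical norm $X(T)$ of $u$ on $t\sim T$ satisfies
$$X(T)\lesssim(1+\log T)^4\Big[\varepsilon T^{-\beta/2}+\max_{S\le T}\min\big(1,S/\sqrt T\big)^{\beta}X(S)^p\Big].$$
Sources acting well before time $\sqrt T$ are forgotten. Hence $X$ can decay, and the $p$-th power pays for the logarithms. The same delay $T\mapsto\sqrt T$ produces the exponents in Theorems 2 and 3.

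A different, exact representation of the propagator as an average of free waves appears in [C]. Our blow-up proof follows [YZ, C] in using adjoint solutions and follows [C] in iterating a bound on $\iint|u|^p$. Our test function changes sign, which is what allows nonradial solutions.

### Notation

Fix an even $\psi\in C_c^\infty((-1,1))$ with $0\le\psi\le1$ and $\psi=1$ on $[-\frac12,\frac12]$. Write $r=|x|$ and $\lg T=1+\log T$. The letter $A$ denotes an arbitrarily large exponent. Constants may depend on such exponents and on the data, but not on $\varepsilon$ or on the scales. We also use
$$h=\beta-\alpha=n-1-\frac2{p-1},\qquad \nu=\alpha(p-1)-\frac{\beta(p-2)}2=n+\frac12-\frac{3ap}2 .$$
The number $\nu$ has the sign of $p_D-p$.

## 2. The fundamental solution

For $t\ge0$ and dyadic $T\in\{1,2,4,\dots\}$, set
$$w=\sqrt{1+t}+|t-r|,\qquad \theta=1+\frac{(r-t)_+}{\sqrt{1+t}},\qquad \Sigma_T=\{(t,x):T\le1+t<2T\}.$$
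For $0\le s\le t$,
$$\theta(t,x)\le\theta(s,y)\,\theta(t-s,x-y),\qquad w(t,x)\le w(t-s,x-y)+2s+|y|.\tag{2.1}$$
On $\Sigma_T$,
$$\sqrt T\le w\le4T\theta,\qquad r\le2T\theta.\tag{2.2}$$

Let $W$ and $K$ be the fundamental solutions of $\Box=\partial_t^2-\Delta$ and of $P$. With $\zeta=|\xi|$ and $\omega(\zeta)=\zeta\sqrt{1-\zeta^2/4}$,
$$\widehat W=\frac{\sin t\zeta}\zeta,\qquad \widehat K=e^{-t\zeta^2/2}\,\frac{\sin t\omega}\omega .$$

**Lemma 2.1.** *We have $K=D+E$, where $D(t)=\int k(t,z)W(t+z)\,dz$ and $k$ is real, smooth and supported in $\{t\ge1,\ |z|\le t/100\}$. Moreover,*
$$|\partial_t^i\partial_z^jk|\lesssim t^{-i-(j+1)/2}(1+|z|/\sqrt t)^{-A},\tag{2.3}$$
$$\int(1+r)^A|E(t,x)|\,dx\lesssim(1+t)^{-A},\tag{2.4}$$
$$|D(t,x)|\lesssim(1+t)^{-a}w^{-a}\theta^{-A}.\tag{2.5}$$
*If $n\le3$, then $K\ge0$, and there is a continuous $\Phi>0$ such that*
$$t^{3a/2}D(t,x)=\Phi\big((t-r)/\sqrt t\big)+o(1)\qquad(t\to\infty),\tag{2.6}$$
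*uniformly when $(t-r)/\sqrt t$ stays bounded.*

*Proof.* **High frequencies.** For $|\xi|\ge\frac12$ we have $|\partial_\xi^\mu\widehat K|\lesssim e^{-ct}|\xi|^{-2-|\mu|}$. On $\frac12\le|\xi|\le3$ this holds because $\widehat K$ is an entry of $e^{tB(\xi)}$, where $B$ is a smooth matrix with spectrum in $\{\operatorname{Re}\lambda\le-\frac18\}$. For $|\xi|\ge3$ it follows from
$$\widehat K=\frac{e^{\lambda_+t}-e^{\lambda_-t}}{\lambda_+-\lambda_-},$$
where $\lambda_+\le-1$ and $\lambda_-\le-|\xi|^2/2$ are symbols of orders $0$ and $2$. So the part of $(1-\psi(|\xi|))\widehat K$ at frequency $2^j$ has a kernel of weighted $L^1$ norm $O(e^{-ct}2^{-2j})$. We put these parts into $E$.

**Low frequencies.** For $\zeta\in\mathbb R$ write
$$m(t,\zeta):=\psi(\zeta)\frac\zeta\omega\, e^{-t\zeta^2/2+it(\omega-\zeta)}=\int k_0(t,z)e^{iz\zeta}dz .$$
The function $k_0$ is real, since $m(t,-\zeta)=\overline{m(t,\zeta)}$. Therefore
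$$\psi\widehat K=\zeta^{-1}\operatorname{Im}(e^{it\zeta}m)=\int k_0(t,z)\frac{\sin(t+z)\zeta}\zeta\,dz .$$
Since $\omega-\zeta=O(\zeta^3)$, the functions $t^i(\partial_t^im)(t,\cdot/\sqrt t)$, $t\ge1$, are bounded in the Schwartz space $\mathcal S$. For $i=0$ they converge in $\mathcal S$ to a Gaussian. Hence $k_0$ satisfies (2.3) for $t\ge1$.

Put $k=(1-\psi(t/2))\psi(100z/t)k_0$. The multiplier arising from $k_0-k$ is an even Schwartz function of $\zeta$, and hence a Schwartz function of $\xi$. All its seminorms are $O((1+t)^{-A})$. We put it into $E$ as well. This proves (2.3) and (2.4).

**Pointwise bounds.** For $\tau>0$ we have $W(\tau,x)=\frac12\pi^{-a}\chi_+^{-a}(\tau^2-r^2)$, where $\chi_+^{-a}$ is the analytic continuation of $s_+^{-a}/\Gamma(1-a)$ [H, §6.2]. With $y=(t-r)/\sqrt t$, homogeneity gives
$$D=\tfrac12\pi^{-a}t^{-3a/2}\big\langle\chi_+^{-a}(y+\cdot),\varphi_{t,r}\big\rangle,\qquad \varphi_{t,r}(s)=\Big(\frac t{t+r+\sqrt t\,s}\Big)^a\sqrt t\,k(t,\sqrt t\,s).$$
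The $\varphi_{t,r}$ are bounded in $\mathcal S$. The distribution $\chi_+^{-a}$ vanishes on $s<0$ and is a multiple of $s^{-a}$ on $s>0$. So the pairing is $O((1+y)^{-a})$ for $y\ge0$ and rapidly decreasing for $y\le0$. This is (2.5).

For bounded $y$, the functions $\varphi_{t,r}$ tend in $\mathcal S$ to a fixed positive Gaussian. If $n\le3$, then $\chi_+^{-a}$ is a nonzero positive measure, and (2.6) follows.

**Positivity.** This is known (see [C]), and we recall the reason. For $0\le\varphi\in C_c^\infty$ and $\lambda>0$,
$$\int_0^\infty e^{-\lambda t}K(t)*\varphi\,dt=\int_0^\infty\frac{e^{-\tau\lambda/\sqrt{1+\lambda}}}{1+\lambda}\,W(\tau)*\varphi\,d\tau,$$
because both sides have the multiplier $(\lambda^2+(1+\lambda)|\xi|^2)^{-1}$. The derivative of $\lambda/\sqrt{1+\lambda}$ is completely monotone, and $W\ge0$ for $n\le3$. So the right side is completely monotone in $\lambda$, and Bernstein's theorem gives $K(t)*\varphi\ge0$. ∎

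**Local theory.** Let $LF(t)=\int_0^tK(t-s)*F(s)\,ds$, and split $L=L_D+L_E$ accordingly. For $t\ge0$ put $v_0=\psi(t)(u_0+tu_1)$ and $F_0=-Pv_0$. Both are supported in $\Sigma_1$ and rapidly decreasing, and $\iint F_0=\int u_1$. The Cauchy problem for $Pu=f(u)$ becomes
$$u=\varepsilon v_0+L\big(\varepsilon F_0+f(u)\big).\tag{2.7}$$

By Lemma 2.1, $\int(1+r)^A|K(t,x)|\,dx$ is locally bounded in $t$. Let $f$ be locally Lipschitz with $f(0)=0$. Picard iteration gives a unique maximal solution $u\in C([0,T_\varepsilon);L^\infty)$, which is unbounded if $T_\varepsilon<\infty$. Gronwall's inequality with the weights $\min(1+r,R)^A$, $R\to\infty$, shows that $u$ decreases rapidly in $x$, locally uniformly in $t$. In particular, all the norms used below are finite.

## 3. A weighted Strichartz estimate

In this section $1<p\le p_S$. Put
$$q=p+1,\qquad q'=\frac qp,\qquad d=\frac{a(p-1)}q,\qquad \gamma=d-\frac1q,\qquad g=\frac1p-d=\frac{\alpha(p-1)}q .$$
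Then $0\le g<1$, $|\gamma|<1$, and
$$dq\le1+\frac1p<2,\qquad \gamma q'<1,\qquad \gamma+g=\frac1{pq},\qquad \beta+g=\frac{n-1}q .\tag{3.1}$$

Our one substantial external input is Tataru's dispersive estimate on hyperbolic space ([T, Theorem 3]; see also [SSW]). We use the following consequence of it. For $2<q<\frac{2(n+1)}{n-1}$ and $z>0$,
$$\Big\|\frac{\sin\big(z\sqrt{-\Delta_{\mathbb H^n}-a^2}\big)}{\sqrt{-\Delta_{\mathbb H^n}-a^2}}\Big\|_{L^{q'}\to L^q}\lesssim\frac{1+z}{(\sinh z)^{(n-1)(1/2-1/q)}} .\tag{3.2}$$
Our $q$ lies in this range because $dq<2$, and the power of $\sinh z$ is $d$.

The next lemma is the argument of [T], applied at the endpoint weights. Here $\Box^{-1}$ denotes the forward solution operator.

**Lemma 3.1.** *Let $F$ be supported in $\{t+R\ge r+1\}$, and put $Q=(t+R)^2-r^2$. For $H\ge2$,*
$$\|Q^\gamma\,\Box^{-1}F\|_{L^q(r<t+R\le H)}\lesssim(\lg H)^2\,\|Q^{1/q}F\|_{L^{q'}} .$$

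*Proof.* By density, take $F\in C_c^\infty$. Write $(t+R,x)=e^z\Omega$ with $\Omega\in\mathbb H^n$. Then $Q=e^{2z}$ and $dt\,dx=e^{(n+1)z}dz\,d\Omega$. The function $V=e^{az}\Box^{-1}F$ vanishes for $z<0$ and solves
$$(\partial_z^2-\Delta_{\mathbb H^n}-a^2)V=e^{(a+2)z}F .$$
Put $v(z)=e^{dz}\|V(z)\|_{L^q(\mathbb H^n)}$ and $\varphi(z)=e^{(a+2+d)z}\|F(z)\|_{L^{q'}(\mathbb H^n)}$. The left side of the lemma is at most $\|v\|_{L^q(0,\log H)}$, and $\|Q^{1/q}F\|_{L^{q'}}=\|\varphi\|_{L^{q'}}$. By Duhamel's formula and (3.2),
$$v(z)\lesssim\int_0^z(1+s)(1+s^{-d})\,\varphi(z-s)\,ds .$$
Since $dq<2$, the kernel has norm $O((\lg H)^2)$ in $L^{q/2}(0,\log H)$. Young's inequality finishes the proof. ∎

Fix $N$ with $N(p-1)>3n+4$, and define
$$\|u\|_T=\|(Tw)^{1/(pq)}\theta^Nu\|_{L^q(\Sigma_T)},\qquad \|F\|_S^*=\|(Sw)^{1/q}\theta^{pN}F\|_{L^{q'}(\Sigma_S)} .$$
Then $\||u|^p\|_S^*=\|u\|_S^p$. For $1\le S\le T$ put
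$$\Gamma(T,S)=\begin{cases}\min(1,S/\sqrt T)^\beta,&\beta>0,\\ (S/T)^\beta,&\beta\le0.\end{cases}$$
The second case occurs only for $n=2$ and $p\le2$.

**Proposition 3.2.** *If $F$ is bounded and supported in $\Sigma_S$, and $S\le T$, then*
$$\|L_DF\|_T\lesssim(\lg T)^3\,(TS)^g\,\Gamma(T,S)\,\|F\|_S^* .$$

*Proof.* Assume first that $\theta\le J$ on the support of $F$, where $J\ge1$, and that $\|(Sw)^{1/q}F\|_{L^{q'}}=1$. We shall show that
$$\|L_DF\|_T\lesssim J^{N+3n+4}(\lg T)^3(TS)^g\,\Gamma(T,S).\tag{3.3}$$
The proposition then follows by a dyadic decomposition of $F$ in $\theta$, because $pN>N+3n+4$.

**Step 1: transference.** We claim that for every $N'\ge0$,
$$\|(Tw)^\gamma\theta^{N'}L_DF\|_{L^q(\Sigma_T)}\lesssim J^{N'+4}(\lg T)^3.\tag{3.4}$$

Take $R=3J\sqrt S$. On the support of $F$ we have $s+R-|y|\ge\sqrt S$ and $Q\lesssim J^2Sw$. For $\sigma\in\mathbb R$ let $v_\sigma=\Box^{-1}(e^{-i\sigma s}F)$. It is supported in $\{t+R-r\ge\sqrt S\}$, and Lemma 3.1 gives
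$$\|Q^\gamma v_\sigma\|_{L^q(t\le3T)}\lesssim J^2(\lg T)^2\quad\text{uniformly in }\sigma.\tag{3.5}$$

Use a smooth dyadic partition to write $k=\sum_\ell k_\ell$, with $k_\ell$ supported in $\ell/2\le t\le2\ell$. Only $\ell\le4T$ contribute on $\Sigma_T$, so $|z|\le T/10$. If $S<T/8$, only $\ell\ge T/8$ contribute.

Put $Z=1+|z|/\sqrt\ell$. By (2.3),
$$k_\ell(t,z)=\int e^{i\sigma t}\,\tilde k_\ell(\sigma,z)\,d\sigma,\qquad |\tilde k_\ell|\lesssim\frac{\ell}{(1+\ell|\sigma|)^2}\;\ell^{-1/2}Z^{-N'-4}.$$
Where $k_\ell(t-s,z)\ne0$, both $t-s$ and $t+z-s$ are positive. The contribution of $k_\ell$ to $L_DF(t,x)$ is therefore exactly
$$\iint\tilde k_\ell(\sigma,z)\,e^{i\sigma t}\,v_\sigma(t+z,x)\,dz\,d\sigma.\tag{3.6}$$

Fix $(t,x)\in\Sigma_T$ and put $\varrho=t+z+R-r$. On the support of the integrand,
$$\varrho\ge\sqrt S,\qquad |\varrho-(t-r)|\lesssim JZ\sqrt T,\qquad T\lesssim t+z+R+r\lesssim JT.$$
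It follows that $\theta\lesssim JZ$ and $(JZ)^{-1}\lesssim w/(\varrho+\sqrt T)\lesssim JZ$. Since $|\gamma|<1$,
$$(Tw)^\gamma\theta^{N'}\lesssim(JZ)^{N'+2}\big(1+\sqrt T/\varrho\big)^{\gamma_+}Q(t+z,x)^\gamma .$$

The measure $d\mu=\ell^{-1/2}Z^{-2}dz$ has mass $2$, and
$$\int_{\varrho\ge\sqrt S}\big(1+\sqrt T/\varrho\big)^{\gamma_+q'}d\mu\lesssim1 .$$
Indeed, if $S\ge T/8$, the integrand is bounded. Otherwise $\ell\sim T$, so $d\mu\lesssim T^{-1/2}d\varrho$, and we use $\gamma_+q'<1$.

By Hölder's inequality in $z$, the product of $(Tw)^\gamma\theta^{N'}$ and (3.6) is bounded in absolute value by
$$CJ^{N'+2}\int\frac\ell{(1+\ell|\sigma|)^2}\Big(\int_{|z|\le T/10}|Q^\gamma v_\sigma|^q(t+z,x)\,d\mu(z)\Big)^{1/q}d\sigma .$$
Take the $L^q(\Sigma_T)$ norm, apply (3.5), and sum over the $O(\lg T)$ values of $\ell$. This proves (3.4).

**Step 2: the region $w\le100JS\theta$.** Here $\sqrt T\le w\lesssim J\theta S$. Since $g+\beta_+\le n$,
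$$(Tw)^g\lesssim(J\theta)^n(TS)^g\,\Gamma(T,S).$$
As $\gamma+g=1/(pq)$, estimate (3.4) with $N'=N+n$ gives (3.3) on this region.

**Step 3: the region $w>100JS\theta$.** By (2.2), this region is empty unless $S<T/25$. Let $(t,x)$ lie in it, and let $(s,y)$ lie in the support of $F$. Then $1+t-s\sim T$ and $2s+|y|\le6JS$. By (2.1),
$$w(t-s,x-y)\ge w/2,\qquad \theta(t-s,x-y)\ge\theta/J .$$
So (2.5) gives
$$|L_DF|\lesssim(Tw)^{-a}(J/\theta)^{N+2n}\|F\|_{L^1}.$$
By Hölder's inequality and (3.1),
$$\|F\|_{L^1}\le\Big(\iint_{\Sigma_S\cap\{|y|\le2JS\}}(Sw)^{-1}\Big)^{1/q}\lesssim J^nS^{\beta+g}\lg S .$$

Next, $q(\frac1{pq}-a)=-\beta q-1$. Using $r\le2T\theta$, we get on the present region
$$\big\|(Tw)^{\frac1{pq}-a}\theta^{-2n}\big\|_{L^q}^q\lesssim T^{gq}\,\sup_t\int_{w\ge\max(S,\sqrt T)}w^{-\beta q-1}\theta^{-3}\,dr .$$
If $\beta>0$, the last integral is $O(\max(S,\sqrt T)^{-\beta q})$. If $\beta\le0$, it is $O(T^{-\beta q}\lg T)$, because $\theta\ge w/(4T)$ and $\beta q\ge-1$. Multiplying these bounds gives (3.3). ∎

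## 4. Global existence and the lower bound for the lifespan

Let $1<p\le p_S$, and let $f$ be locally Lipschitz with $|f(v)|\le C|v|^p$ for $|v|\le1$. For $t_*<T_\varepsilon$ define
$$X(T)=T^{2\alpha/q}\,\|u\mathbf 1_{t\le t_*}\|_T,\qquad U=\sup_{t\le t_*}\|u(t)\|_\infty,\qquad b(T,S)=(T/S)^\alpha\,\Gamma(T,S).$$

**Lemma 4.1.** *There are $\delta_0,C_*>0$ such that $U\le\delta_0$ implies*
$$X(T)\le C_*(\lg T)^4\Big[\varepsilon\, b(T,1)+\max_{S\le T}b(T,S)X(S)^p\Big],\tag{4.1}$$
$$U\le C_*\big(\varepsilon+\sup_TX(T)^p\big).\tag{4.2}$$

*Proof.* We use (2.7), splitting the source into the slabs $\Sigma_S$. Let $\mathcal R(T)$ be the right side of (4.1) without $C_*$. Since $T^{2\alpha/q}S^{-2\alpha p/q}(TS)^g=(T/S)^\alpha$, Proposition 3.2 bounds the contribution of $L_D$ by $C\mathcal R(T)$.

Let $(t,x)\in\Sigma_T$ and $(s,y)\in\Sigma_S$ with $s\le t$. The ratios $T/S$, $w(t,x)/w(s,y)$ and $\theta(t,x)/\theta(s,y)$ are all $O(1+t-s+|x-y|)$. So (2.4) and Young's inequality give $\|L_EF\|_T\lesssim(S/T)^A\|F\|_S$ for $F$ supported in $\Sigma_S$. As $|f(u)|\lesssim\delta_0^{p-1}|u|$, we obtain
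$$T^nX(T)\le CT^n\mathcal R(T)+C\delta_0^{p-1}\max_{S\le T}S^nX(S).$$
The function $T^n\mathcal R(T)$ is nondecreasing. For small $\delta_0$ the last term can therefore be absorbed, which proves (4.1).

Since $q>2$ and $aq>1$, (2.5) gives $\sup_t\|D(t)\|_q<\infty$. Hölder's inequality in time and $w\ge\sqrt S$ then give
$$\|L_Df(u)(t)\|_\infty\lesssim\sum_SS^{-1/(2q)}X(S)^p\qquad(t\le t_*).$$
The data terms are $O(\varepsilon)$. The term $L_Ef(u)$ is $O(\delta_0^{p-1}U)$ and is absorbed. ∎

**Barrier principle.** Let $T_1\le\infty$, and let $Y$ be a positive function of the dyadic $T\le T_1$. Suppose that $\varepsilon$ and $\sup Y$ are sufficiently small and that
$$C_*(\lg T)^4\Big[\varepsilon\, b(T,1)+\max_{S\le T}b(T,S)Y(S)^p\Big]\le\tfrac12Y(T).\tag{4.3}$$
Then the solution exists up to time $T_1-1$, and $X\le Y$ up to that time.

Indeed, $X(T)$ and $U$ are continuous in $t_*$, and only finitely many slabs meet a bounded time interval. The bounds $X\le Y$ and $U\le\delta_0$ hold at $t_*=0$. Whenever they hold, Lemma 4.1 improves both by a factor of $2$.

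### Proof of Theorem 1

Since $|v|^p\le|v|^{p_S}$ for $|v|\le1$ and $p\geq p_S$, it suffices to apply the above with $p=p_S$. Then $\alpha=0$, $\beta>0$ and $b(T,S)=\min(1,S/\sqrt T)^\beta$.

Fix $m\ge4/(p-1)$. We have
$$(\lg T)^4\,b(T,S)\,(\lg S)^{-mp}\lesssim(\lg T)^{-m}\qquad(1\le S\le T).$$
For $S\le T^{1/4}$ this holds because $b\le T^{-\beta/4}$. For $S\ge T^{1/4}$ it holds because $b\le1$ and $\lg S\sim\lg T$.

Take $Y(T)=C_1\varepsilon(\lg T)^{-m}$. The left side of (4.3) is at most $C(\varepsilon+C_1^p\varepsilon^p)(\lg T)^{-m}$. So (4.3) holds for all $T$ if $C_1$ is large and then $\varepsilon$ is small. The solution is global, and (4.2) gives $\|u\|_\infty\lesssim\varepsilon$. ∎

**The range $n=2,3$, $p_D<p<p_S$.** Here $p>2$ and $\nu<0$, so we can choose $\sigma$ with
$$\frac\alpha{p-2}<\sigma<\frac\beta2-\alpha.$$
The maximum of $b(T,S)S^{-p\sigma}$ over $1\le S\le T$ occurs at $S=1$, $\sqrt T$ or $T$. The values there are $T^{\alpha-\beta/2}$, $T^{(\alpha-p\sigma)/2}$ and $T^{-p\sigma}$. All three exponents are less than $-\sigma$. Hence $Y=C_1\varepsilon T^{-\sigma}$ is a global barrier, as needed for the Corollary.

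### The lower bound in Theorem 2

Let $1<p<p_c$, so that $\alpha,\nu>0$. Formula (1.2) is equivalent to
$$\Lambda_0=-h,\qquad \Lambda_{j+1}=\tfrac12(\Lambda_j+\alpha p^{-j}).\tag{4.4}$$
Thus $\Lambda_j\to0$. Also $2^j\Lambda_j$ tends to $+\infty$ if $p\le2$, and to $2\nu/(p-2)>0$ if $p>2$. So $\Lambda$ is positive and attained.

If $\beta\le0$, then $\Lambda_0\ge\alpha$, and (4.4) gives $\Lambda=\Lambda_0$. If $\beta>0$, then $\Lambda_1=\alpha-\beta/2>\Lambda_0$.

Fix $\eta\in(0,\frac14)$ and put
$$\delta=\varepsilon^{1-\eta},\qquad T_1=\delta^{-1/\Lambda}.$$
We construct $Y_0\le1$ on $[1,T_1]$ such that
$$\delta\,b(T,1)\le Y_0(T),\qquad b(T,S)Y_0(S)^p\le Y_0(T)\quad(1\le S\le T).\tag{4.5}$$

If $\beta\le0$, then $b=(T/S)^{\Lambda}$, and $Y_0=\delta T^\Lambda$ works.

If $\beta>0$, set
$$y_j(T)=(\delta T^{\Lambda_j})^{p^{j-1}}\le1,\qquad Y_0=\sup_{j\ge1}y_j .$$
Then $\delta b(T,1)=y_1(T)$. The function $S\mapsto b(T,S)y_j(S)^p$ is a pure power on each of $[1,\sqrt T]$ and $[\sqrt T,T]$. At $S=1$ it is at most $y_1(T)$. At $S=\sqrt T$ it equals $y_{j+1}(T)$, by (4.4). At $S=T$ it is at most $y_j(T)$. This proves (4.5).

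Take $Y=\varepsilon^{\eta/2}Y_0$. The left side of (4.3) is at most $C_*(\lg T_1)^4(\varepsilon^\eta+\varepsilon^{p\eta/2})Y_0$. So (4.3) holds for small $\varepsilon$, and
$$T_\varepsilon>T_1-1=\varepsilon^{-(1-\eta)/\Lambda}-1 .$$
Since $\eta$ is arbitrary, this is the required lower bound.

We also record a substitute for finite propagation speed. Given $A$, for small $\varepsilon$ and all $T\ge2$,
$$\iint_{\{t\le T_1-1,\ \ t+T^{1/2+\eta}\le r\le T\}}|u|^p\lesssim T^{-A}.\tag{4.6}$$
Indeed, $\theta\gtrsim T^\eta$ on this set, and $X\le1$ up to time $T_1-1$. Hölder's inequality bounds the integral by $CT^{n+1-\eta Np}$, and $N$ can be chosen as large as we like.

## 5. The upper bound in Theorem 2

Assume $\int u_1>0$, and put
$$M(R)=\varepsilon+\iint_{\{t\le R,\ r\le R\}}|u|^p,\qquad \Psi_R=\psi(t/R)\psi(r/R).$$
Let $P^*=\partial_t^2-\Delta+\Delta\partial_t$. For $\varphi\in C_c^\infty([0,T_\varepsilon)\times\mathbb R^n)$, equation (2.7) gives
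$$\iint(|u|^p+\varepsilon F_0)\,\varphi=\iint(u-\varepsilon v_0)\,P^*\varphi.\tag{5.1}$$

We begin with the standard test function bound, valid for every $p>1$:
$$M(R)\lesssim R^h\qquad(R_0\le R<T_\varepsilon/2),\tag{5.2}$$
where $R_0$ is independent of $\varepsilon$. To prove it, take $\varphi=\Psi_{2R}^m$ with an integer $m\ge3p'$, so that $|P^*\varphi|\lesssim R^{-2}\varphi^{1/p}$. The data terms in (5.1) add up to $\varepsilon(\int u_1+o(1))$ as $R\to\infty$. With $I=\iint|u|^p\varphi$, we get
$$I+c\varepsilon\lesssim R^{-2+(n+1)/p'}I^{1/p}.$$
This gives (5.2), since $n+1-2p'=h$.

If $\beta\le0$, then $h=-\Lambda$, and (5.2) already yields $T_\varepsilon\lesssim\varepsilon^{-1/\Lambda}$. For $\beta>0$ we need an adjoint solution that decays on both sides of the light cone. We allow it to be negative outside the cone.

**Lemma 5.1.** *Fix $\eta\in(0,\frac14)$. For large $T$ and $\rho=T^{1/2+\eta}$, there is a real smooth solution of $P^*\phi=0$ on $[0,T]\times\mathbb R^n$ such that:*

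1. *$\phi=1+o(1)$ as $T\to\infty$, uniformly on $\{t\le\rho,\ r\le\rho\}$;*
2. *$\phi\ge-C_AT^{-A}$ on $\{r\le t+\rho\}$;*
3. *for $|\mu|\le3$,*
$$|\partial_{t,x}^\mu\phi|\lesssim\rho^{-|\mu|}\Big(1+\frac{t+r}\rho\Big)^{-a}\Big(1+\frac{|t-r|}\rho\Big)^{-2}.$$

*Proof.* Choose a real $G\in\mathcal S(\mathbb R)$ that is positive on $(-\infty,3]$, equals $e^y$ for $y\le-4$, and equals $1$ on $[-3,3]$. By adding a function in $C_c^\infty((4,5))$, arrange that $\int y^jG\,dy=0$ for $0\le j\le n+3$. Define
$$m_t(\zeta)=\psi(\sqrt T\zeta)\,e^{t\zeta^2/2-it(\omega(\zeta)-\zeta)},\qquad \widehat{H_t}(\xi)=\widehat G(\xi)\,m_t(\xi/\rho),$$
$$\phi(t,x)=\int_{\mathbb S^{n-1}}H_t\Big(\frac{x\cdot\Omega-t}\rho\Big)\,d\Omega,$$
where $d\Omega$ has total mass one. This is a real superposition of the functions $e^{i\zeta x\cdot\Omega+t\zeta^2/2-it\omega(\zeta)}$, each of which is annihilated by $P^*$.

The functions $m_t(\cdot/\sqrt T)$, $0\le t\le T$, are bounded in $C_c^\infty$ and equal $1$ at the origin. Hence
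$$H_t(y)=\int G(y-T^{-\eta}s)\,\varphi_t(s)\,ds,$$
where the $\varphi_t$ are bounded in $\mathcal S$ and $\int\varphi_t=1$. Restricting to $|s|\le T^{\eta/2}$ costs $O(T^{-A})$. Since $|G'|\lesssim G$ on $(-\infty,3]$, we get
$$H_t(y)=G(y)\big(1+O(T^{-\eta/2})\big)+O(T^{-A})\qquad(y\le2).$$
This proves properties 1 and 2.

For property 3, put $t'=t/\rho$ and $r'=r/\rho$. The function $\rho^{|\mu|}\partial^\mu\phi$ has the same form as $\phi$, with a monomial in $\Omega$ inserted and $H_t$ replaced by some $\tilde H_t$. The $\tilde H_t$ are bounded in $\mathcal S$, and their Fourier transforms vanish to order $n+4$ at $0$.

If $r'\le1+t'/2$, the bound follows from the rapid decay of $\tilde H_t$. Otherwise, stationary phase on the sphere writes the function as
$$\sum_\pm\int\widehat{\tilde H_t}(\xi)\,B_\pm(r'\xi)\,e^{i\xi(\pm r'-t')}\,d\xi,\qquad |B_\pm^{(j)}(s)|\lesssim(1+|s|)^{-a-j}.$$
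We have $|\partial_\xi^j[B_\pm(r'\xi)]|\lesssim r'^{-a}|\xi|^{-a-j}$. Estimating directly, and also after two integrations by parts, gives the bound $Cr'^{-a}(1+|t'-r'|)^{-2}$. ∎

Let $T<T_\varepsilon$ be large, and use $\varphi=\phi\Psi_T$ in (5.1). Each term of $P^*\varphi$ contains at least two derivatives, at least one of which falls on $\Psi_T$. Therefore
$$\|P^*\varphi\|_{L^{p'}}\lesssim(T\rho)^{-1}(\rho/T)^a(T^n\rho)^{1/p'}=\rho^\beta T^{a-n/p}.$$
The data terms again add up to $\varepsilon(\int u_1+o(1))$. By Lemma 5.1, for every $p>1$,
$$M(\rho)\lesssim\rho^\beta T^{a-n/p}M(T)^{1/p}+T^{-A}M(T)+\iint_{\{t+\rho\le r\le T\}}(\rho/r)^a|u|^p.\tag{5.3}$$

Now let $p<p_c$ and $\beta>0$. Take $T_1=\varepsilon^{-(1-\eta)/\Lambda}$ as in §4, and suppose that $\varepsilon^{-c}\le T<T_\varepsilon/2$ for some fixed $c>0$.

By (5.2) and (4.6), the second term of (5.3) and the part $t\le T_1-1$ of the third are $o(\varepsilon)$ for large $A$. They can be absorbed, since $M(\rho)\ge\varepsilon$.

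The remaining part of the third term is absent if $T\le T_1-1$. Otherwise it lies in $\{r\ge T_1\}$. Since $a-h=\alpha+1/p>0$, a dyadic decomposition in $r$ and (5.2) bound it by $C\rho^aT_1^{h-a}$.

Put $\mathcal M(R)=R^{-h}M(R)$, and note that $a-n/p=-\alpha-h/p$. We have proved
$$\mathcal M(\rho)\lesssim(\rho/T)^\alpha\,\mathcal M(T)^{1/p}+\mathbf 1_{\{T>T_1-1\}}\,(\rho/T_1)^{\alpha+1/p}.\tag{5.4}$$

Choose $m\ge1$ with $\Lambda_m=\Lambda$. Fix a small $\sigma>0$, and then a small $\eta>0$. Put
$$\tau=\tfrac12+\eta,\qquad T=\varepsilon^{-(1+\sigma)/\Lambda},$$
and suppose that $T_\varepsilon>2T$.

We have $T_1=T^{(1-\eta)/(1+\sigma)}$. For small $\sigma$ and $\eta$ it follows that $T^\tau\le T_1-1$ and $(T^\tau/T_1)^{\alpha+1/p}\le(T^\tau/T)^\alpha$. So (5.2) and (5.4) give
$$\mathcal M(T^\tau)\lesssim T^{-(1-\tau)\alpha}.$$
At the scales $T^{\tau^j}$ with $1\le j<m$, the last term of (5.4) is absent, and
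$$\mathcal M(T^{\tau^{j+1}})\lesssim T^{-(1-\tau)\alpha\tau^j}\,\mathcal M(T^{\tau^j})^{1/p}.$$
Combining these with $\mathcal M(R)\ge\varepsilon R^{-h}$, we obtain
$$\varepsilon\lesssim T^{-\Lambda_m(\tau)},\qquad \Lambda_m(\tau)=-h\tau^m+(1-\tau)\alpha\sum_{i=0}^{m-1}\tau^{m-1-i}p^{-i}.$$

By (1.2), $\Lambda_m(\frac12)=\Lambda$. For small $\eta$ we therefore have $(1+\sigma)\Lambda_m(\tau)>\Lambda$, and the last inequality fails as $\varepsilon\to0$. Hence $T_\varepsilon\le2\varepsilon^{-(1+\sigma)/\Lambda}$ for small $\varepsilon$. This completes the proof of Theorem 2. ∎

**Remark.** Let $n\ge5$, $p_S\le p<p_D$ and $\int u_1>0$. Then the global solutions of (1.1) given by Theorem 1 satisfy $\iint|u|^p=\infty$. Otherwise, for small $\eta$, the right side of (5.3) would tend to $0$ as $T\to\infty$, because $\beta/2+a-n/p=-\nu/p<0$. So $\int u_t\,dx$, which is the constant amplitude of Ikehata's profile in the linear problem, tends to infinity along these solutions.

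## 6. Proof of Theorem 3

Here $n\in\{2,3\}$ and $p=p_D$. Thus $p>2$, $\beta>0$ and $\nu=0$.

### Upper bound

Let $t<T_\varepsilon$ be large, and put $F=\varepsilon F_0+|u|^p\mathbf 1_{\{s\le\sqrt t,\ |y|\le\sqrt t\}}$. Since $K\ge0$, we have $u(t)\ge LF(t)$. By (2.5), (2.6) and $\iint F_0>0$,
$$L_DF(t,x)\gtrsim t^{-3a/2}M(\sqrt t)\qquad\text{on the shell }|r-t|\le\sqrt t .$$
By (2.4), $\|L_EF(t)\|_1\lesssim t^{-A}M(\sqrt t)$. The shell has volume comparable to $t^{n-1/2}$. Averaging over it and using Hölder's inequality and $\nu=0$, we obtain
$$\int_{r\le2t}|u(t,x)|^p\,dx\gtrsim t^{-1}M(\sqrt t)^p\qquad(t_0\le t<T_\varepsilon),\tag{6.1}$$
with $t_0$ independent of $\varepsilon$.

Put $m(\tau)=M(e^\tau)/\varepsilon\ge1$ and $\ell=C_1\varepsilon^{-(p-1)}$, with $C_1$ large. Integrating (6.1) over $e^{2\tau}\le t\le\frac12e^{2\tau+\ell}$ gives
$$m(2\tau+\ell)\ge e\,m(\tau)^p\qquad(\tau\ge\ell,\ \ e^{2\tau+\ell}<T_\varepsilon).$$
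Let $\tau_j=(2^{j+1}-1)\ell$. If $j\ge1$ and $2e^{\tau_j}<T_\varepsilon$, then induction and (5.2) give
$$p^{j-1}\le\log m(\tau_j)\le h\tau_j+\log(C/\varepsilon).$$
Hence $(p/2)^j\le C_2\ell$. For the first $j$ that violates this inequality, we conclude that
$$\log T_\varepsilon\lesssim2^j\ell\lesssim\ell^{\,1+\log2/\log(p/2)}\sim\varepsilon^{-\kappa}.$$

### Lower bound

The logarithmic losses in §3 would change $\kappa$, so we use a different estimate.

**Lemma 6.1.** *There is $c_0>0$ with the following property. If $F$ is supported in $\Sigma_S$ and $\sup_s\|F(s)\|_1\le1/S$, then*
$$\|L_DF(t)\|_p\lesssim T^{-1/p}\min\big(1,\sqrt T/S\big)^{c_0}\qquad(S\le T\le1+t<2T).$$

*Proof.* By (2.5) and $\nu=0$, we have $\|D(t_1)\|_p\lesssim t_1^{-1/p}$. The norm over $\{|r-t_1|\ge\delta\}$ is $O(t_1^{-1/p}(\sqrt{t_1}/\delta)^\beta)$.

Put $2c_0=\min(\frac\beta2,\frac1{4p})$. We claim that for $1\le t_2\le t_1\le2T$ and $y\in\mathbb R^n$,
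$$\|D(t_1,\cdot)\,D(t_2,\cdot-y)\|_{p/2}\lesssim(t_1t_2)^{-1/p}(1+H)^{-2c_0},\qquad H=\frac{t_1-t_2}{\sqrt T}.\tag{6.2}$$
We may assume $H\ge16$. Take $\delta=\sqrt{TH}\le(t_1-t_2)/4$. By the tail bound and Hölder's inequality, it suffices to treat the intersection of the shells $\big||x|-t_1\big|\le\delta$ and $\big||x-y|-t_2\big|\le\delta$.

This intersection is empty unless $|y|\ge(t_1-t_2)/2$. On each sphere $|x|=r$ in the first shell, it confines the cosine of the angle between $x$ and $y$ to an interval of length $O(\delta/|y|)=O(H^{-1/2})$. So it occupies a fraction $O(H^{-1/4})$ of that sphere. Since $D(t_1)$ is radial, its $L^p$ norm on the intersection is $O(t_1^{-1/p}H^{-1/(4p)})$. This proves (6.2).

Now apply Minkowski's inequality to $(L_DF)^2$ in $L^{p/2}$. Using (6.2) and $(t_1t_2)^{-1/p}\le t_1^{-2/p}+t_2^{-2/p}$, we get
$$\|L_DF(t)\|_p^2\lesssim S^{-2}\iint(t-s)^{-2/p}\Big(1+\frac{|s-s'|}{\sqrt T}\Big)^{-2c_0}ds'\,ds .$$
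The integral is over $s,s'\le t-1$ with $S\le1+s,\,1+s'<2S$. Since $2/p<1$ and $2c_0<1$, the lemma follows. ∎

For $t_*<T_\varepsilon$ put
$$V(T)=\sup\{(1+t)^{1/p}\|u(t)\|_p:\ t\le t_*,\ 1+t\le2T\},$$
and let $U$ be as in §4. If $U\le\delta_0$ with $\delta_0$ small, the term $L_E|u|^p$ is absorbed by means of (2.4). Lemma 6.1 and (2.5) then give
$$V(T)\le C_*\varepsilon+C_*\sum_{S\le T}\min\big(1,\sqrt T/S\big)^{c_0}V(S)^p,\tag{6.3}$$
$$U\lesssim\varepsilon+\sup_{t\le t_*}\int_0^t(1+t-s)^{-3/4}\|u(s)\|_p^p\,ds.\tag{6.4}$$

Let $\vartheta=\log_2p>1$ and $\ell=c_1\varepsilon^{-(p-1)}$. We use the barrier
$$Y(T)=4C_*\varepsilon\exp\big((\log T/\ell)^\vartheta\big)\qquad\text{on the range}\quad(\log T)^{\vartheta-1}\le c_2\ell^\vartheta,$$
with small constants $c_1,c_2$. Write $y=\log T/\ell$ and $y'=2\log S/\ell$. Since $2^\vartheta=p$, we have $Y(S)^p=(4C_*\varepsilon)^p\exp(y'^{\,\vartheta})$. Suppose that $V\le Y$, and split the sum in (6.3) at $S=\sqrt T$.

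* If $S\le\sqrt T$, then $y'\le y$, and so $y'^{\,\vartheta}\le y^\vartheta-(y-y')+1$. These dyadic $S$ contribute $O(\varepsilon^p\ell\,e^{y^\vartheta})$.
* If $\sqrt T<S\le T$, the mean value theorem gives $y'^{\,\vartheta}-y^\vartheta\le\frac{c_0}2\log(S/\sqrt T)$, provided $c_2$ is small. These $S$ contribute $O(\varepsilon^pe^{y^\vartheta})$.

For small $c_1$ and $\varepsilon$, (6.3) therefore improves $V\le Y$ to $V\le Y/2$.

On the same range, $Y(T)\le4C_*\varepsilon T^{c_2}$. If $pc_2\le\frac12$, then $\|u(s)\|_p^p\lesssim\varepsilon^p(1+s)^{-1/2}$, and (6.4) gives $U\lesssim\varepsilon$. By continuity in $t_*$, the solution exists throughout this range. Hence
$$\log T_\varepsilon\gtrsim\ell^{\vartheta/(\vartheta-1)}\sim\varepsilon^{-\kappa}.$$
This proves Theorem 3. ∎
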